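\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\def\ep{\varepsilon}\def\na{\nabla}\def\p{\partial}\def\vr{\varrho}
\def\si{\sigma}\def\La{\Lambda}\def\les{\lesssim}
\def\cP{\mathcal P}\def\cL{\mathcal L}\def\cS{\mathcal S}\def\cM{\mathcal M}
\def\lxr{\langle\xi\rangle}

\begin{document}
\title{Global regularity of two dimensional Navier-Stokes-Poisson equations with vorticity of size any power of the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2-d Navier-Stokes-Poisson system for electrons with a small viscosity $\ep$. For every $\beta>0$, we prove that smooth solutions exist for all time if the density perturbation and the potential part of the velocity are small independently of $\ep$, and the rotational part has size $\ep^\beta$. The Reynolds number of the rotational flow can thus be as large as $\ep^{-1+\beta}$. The proof uses a decomposition in time frequency along particle trajectories. Dispersion opens a gap in this spectrum, and the conservation of wave action controls the frequencies above the gap.
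\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the stability at high Reynolds number of a two dimensional electron fluid in a fixed uniform background of ions. The fluid obeys the Navier-Stokes-Poisson (NSP) system
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\p_t\rho+\div(\rho u)=0,\\
\rho(\p_tu+u\cdot\na u)-\ep\cL u+\na P(\rho)-\rho\na\varphi=0,\\
\Delta\varphi=\rho-1,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
on $\mathbb R_+\times\mathbb R^2$. The unknowns are the density $\rho$, the velocity $u$ and the electric field $\na\varphi$, and $\ep\in(0,1]$ is the viscosity. As in \cite{Sun}, we take $P(\rho)=\rho^2/2$ and $\cL=\Delta+\na\div$. We write $\cP$ for the Leray projector and $\cP^\perp=Id-\cP$.

For fixed $\ep$, small perturbations of $(\rho,u)=(1,0)$ are global; see \cite{HL,LMZ} for the three dimensional theory. The smallness needed in these parabolic arguments degenerates as $\ep\to0$. In the plane, large data can be treated when the bulk viscosity grows with the density \cite{HP}, but this does not cover \eqref{NSP}.

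For $\ep=0$ one obtains the Euler-Poisson system. Its small \emph{irrotational} solutions are global, by work of Guo \cite{Guo} in dimension three, and of Ionescu-Pausader \cite{IP} and Li-Wu \cite{LW} in dimension two. These proofs combine Klein-Gordon dispersion with normal forms \cite{Sh}. Vorticity does not disperse, and in its presence the lifespans obtained for related models are comparable to the inverse of its size \cite{IL}.

The two theories were joined by Rousset-Sun \cite{RS}. In dimension three they obtained global solutions when $\rho_0-1$ and $\cP^\perp u_0$ are small independently of $\ep$, and $\cP u_0$ is small compared to $\ep$. In dimension two, under assumptions of the same kind, Sun \cite{Sun} reached the time $\ep^{-(1-\vartheta)}$, where $\vartheta$ is the size of the data. Two questions remain in the plane. Is the solution global? And must the rotational part be of size $\ep$, when the incompressible equations require no smallness at all? We show that the solution is global, and that any positive power of $\ep$ suffices.

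\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. For every $\beta\in(0,1]$ there exist $N$, $\vartheta>0$ and $C_\beta$ such that, for any $\ep\in(0,1]$, if
\begin{equation}\label{data}
\begin{gathered}
\|\langle x\rangle^2(\rho_0-1,\cP^\perp u_0,\na\varphi_0)\|_{H^{19}}+\|(\rho_0-1,u_0,\na\varphi_0)\|_{H^N}\le\vartheta,\\
\|\cP u_0\|_{L^2}+\|\curl u_0\|_{L^1}\le\ep^\beta,
\end{gathered}
\end{equation}
then \eqref{NSP} has a unique global solution with $(\rho-1,u,\na\varphi)\in C([0,\infty),H^N)$. It tends to the equilibrium in $H^3$ as $t\to\infty$, and for all $t\ge0$,
\begin{equation}\label{concl}
\|(\rho-1,\na u,\na\varphi)(t)\|_{L^\infty}\le C_\beta\Big(\frac1{1+t}+\ep^{c\beta}\Big),\qquad
\|\curl u(t)\|_{L^1\cap L^\infty}\le C_\beta\,\ep^{c\beta}.
\end{equation}
\end{thm}

\begin{rmk}
In the language of transition thresholds, the exponent of the constant state is zero for smooth data. The numbers $N$ and $\vartheta$ depend on $\beta$, and we make no claim for $\beta=0$. Compared with \cite{Sun}, we ask for more derivatives and for an integrable initial vorticity.
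\end{rmk}

\begin{rmk}
For $\beta<1$, the viscous time is longer than the turnover time of the rotational flow by the factor $\ep^{-1+\beta}$. The vorticity has time to form small scales, so we do not expect high Sobolev norms to be bounded uniformly in $\ep$. We bound them only by negative powers of $\ep$.
\end{rmk}

A direct approach would be to perturb an irrotational solution by energy estimates. This costs the exponential of $\int\|\na\cP u\|_{L^\infty}dt$, which is the exponential of a negative power of $\ep$. One could instead hope that waves leave the vortices before they are amplified. However, a thin filament of vorticity can act as a waveguide for short waves, and very long waves travel more slowly than the vortices. Dispersion is thus reliable only in an intermediate range of frequencies. Moreover, the roughness of the vorticity is passed on to the density, so that spatial frequencies do not separate waves from vortices.

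We therefore use \emph{time frequencies along particle trajectories}. In this sense a vortex is slow, however rough it is. To take care of the part of the data that is not small in terms of $\ep$, we use the auxiliary system
\begin{equation}\label{aux}
\left\{\begin{array}{l}
\p_t\bar\rho+\div(\bar\rho\bar u)=0,\qquad\Delta\bar\varphi=\bar\rho-1,\\
\p_t\bar u+\bar u\cdot\na\bar u-\ep\cL\bar u+\na\bar\rho-\na\bar\varphi=0,\\
(\bar\rho,\bar u)|_{t=0}=(\rho_0,\cP^\perp u_0).
\end{array}\right.
\end{equation}
The following is the case $\sigma=4$ of \cite[Theorem 1.4]{Sun}. The norm $Y^4$ used there is dominated, uniformly in $\ep$, by the first norm in \eqref{data}.

\begin{thm}[Sun]\label{sun}
There are $C_1,\vartheta_1>0$ such that, if $\ep\in(0,1]$ and the first norm in \eqref{data} is at most $\vartheta\le\vartheta_1$, then \eqref{aux} has a global irrotational solution with
\[
(1+t)\|(\bar\rho-1,\na\bar u,\na\bar\varphi)(t)\|_{W^{4,\infty}}+\|(\bar\rho-1,\na\bar u,\na\bar\varphi)(t)\|_{H^{11}}\le C_1\vartheta.
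\]
\end{thm}

Let $\La=\ep^{-\eta}$ with $\eta\ll\beta$. Let $S_\La$ be the operator, defined in Section 3, which keeps the time frequencies below $\La$ along each trajectory. We consider two properties of a global solution, in which $c_0$ is a small and $M$ a large absolute constant:
\begin{gather}
\sup_{t\ge0}\|(\rho-1,u)(t)\|_{H^1\cap W^{1,\infty}}\le c_0,\tag{H1}\\
\big\|\big(\na(1-S_\La)u,\ (1-S_\La)\log\rho\big)\big\|_{L^2([1,\infty)\times\mathbb R^2)}\le\ep^M.\tag{H2}
\end{gather}
Theorem \ref{main} will follow by continuity from the next statement.

\begin{thm}\label{apriori}
For every $\beta\in(0,1]$ there exist $\eta,N,\vartheta,\ep_0$ such that the following holds for $\ep\le\ep_0$. If a global solution with data \eqref{data} satisfies \textup{(H1)} and \textup{(H2)}, then it satisfies them with $c_0/2$ and $\ep^M/2$, and \eqref{concl} holds.
\end{thm}

We now explain the three steps of the proof.

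First, by (H2), a material derivative costs only a factor $\La$. Together with energy estimates, this shows that after a short initial layer the solution is smaller than a fixed power of $\ep$ in suitable norms. That power absorbs any fixed power of $\La$. The vorticity created by viscosity is also small in $L^1$, because its source is a Jacobian.

Second, we look at a band of time frequencies around $\La$. The solution restricted to this band solves a damped Klein-Gordon equation with small potentials. Quadratic potentials are handled by the $L^2_tL^\infty_x$ estimate, which fails only logarithmically in the plane. Oscillating potentials are non-resonant. The potential $\cP u$ is controlled by a density of small mass which moves much more slowly than the waves in the band. Each time the band is narrowed we gain a power of $\ep$, and after finitely many steps its content is almost $\ep^{2M}$. No decay is needed for the lower frequencies.

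Third, this gap decouples the highest frequencies. Their displacement $\zeta$ solves a linearized equation, for which a model is
\[
\zeta_{tt}+H(t)\zeta-\ep\Delta\zeta_t=O(\ep^{2M}),\qquad H(t)=H(t)^*.
\]
The time dependence of $H$ can make the energy grow exponentially, but it does not affect the action $\operatorname{Im}\langle\zeta_t,\zeta\rangle$. On positive frequencies the action is dissipated. Hence $\zeta$ is bounded by the source with only a polynomial loss, and (H2) improves.

Averaging along trajectories and wave action come from the theory of wave-mean flow interaction \cite{AM1,AM2}. The time regularity of rough flows along trajectories is a known phenomenon; see \cite{Is} and its references. The space used in the second step is a variant of those of Bourgain \cite{Bo}, and the use of a slowly moving weight is in the spirit of the bilinear virial estimates of Planchon-Vega \cite{PV}.

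\medskip
\noindent\textbf{Organization of the paper}: Sections 2 and 3 contain notations, energy estimates and the filters along trajectories. Section 4 treats the initial layer. The first step is carried out in Section 5, the second in Sections 6 and 7, and the third in Section 8. Theorem \ref{main} is concluded in Section 9.

\section{Notations}

$\bullet$ We set $\vr=\rho-1$, $\si=\log\rho$, $E=\na\varphi$, $U=(\vr,u,E)$, and
\[
d=\div u,\qquad\omega=\curl u,\qquad\theta=\omega/\rho,\qquad D=\p_t+u\cdot\na.
\]
Also $x^\perp=(-x_2,x_1)$ and $(\na u)_{ij}=\p_ju_i$. A bar refers to the comparison flow and a prime to a difference, as in $U'=U-\bar U$.

$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^2)$, and $\|\cdot\|$ is the $L^2$ norm in $(t,x)$. The Fourier variables are $(\tau,\xi)$.

$\bullet$ We fix $s_0=3000$, and then $c_0\le1/20$ as in Lemma \ref{energy}. The letter $C$ denotes absolute constants independent of $M$. We take $M$ so large that $C\le M/1000$ in all the losses $\ep^{-C}$ below.

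$\bullet$ We write $\delta=\ep^{c\beta}$, where the absolute constant $c>0$ is allowed to decrease finitely many times. We write $A\prec B$ for $A\les\La^CB$; in particular $\log(1/\ep)\prec1$. We take $\eta/\beta$ so small that each bound $\prec\delta$ below is a bound $\les\delta$ with a smaller $c$. Then $N$, $\vartheta$ and $\ep_0$ are chosen, in this order. Implicit constants may depend on $\beta,\eta,N$, but not on $\ep$ or $\vartheta$.

$\bullet$ The initial layer has length $T_0=\ep^{-\beta/10}$. A quantity of size $\ep^{5M}$ is called \emph{negligible}.

\section{Preliminaries}

Since $\cL u=2\na d+\na^\perp\omega$, the system \eqref{NSP} gives
\begin{gather}
D\si=-d,\qquad Du=E-\na\vr+\ep\rho^{-1}\cL u,\qquad\p_tE=-\cP^\perp(\rho u),\label{eqs}\\
\begin{aligned}
\rho D\theta=\p_t\omega+\div(u\omega)&=\ep\div(\rho^{-1}\na\omega)+2\ep\na^\perp\rho^{-1}\cdot\na d\\
&=\ep\div\big(\na\theta+\theta\na\si+2d\,\na^\perp\rho^{-1}\big),
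\end{aligned}\label{vort}\\
D^2\si+\vr-\div\big(\rho\na\si+2\ep\rho^{-1}\na D\si-\ep\theta\na^\perp\si\big)=\tr\big((\na u)^2\big).\label{wave}
\end{gather}
In terms of $m=\rho u$ and $\mathbb T=\rho u\otimes u-E\otimes E+\frac12(\vr^2+|E|^2)I$, we also have
\begin{equation}\label{cons}
\p_tm+\na\vr-E=-\div\mathbb T+\ep\cL u,\qquad\p_t\vr=-\div m,\qquad\p_tE=-\cP^\perp m.
\end{equation}
The energy identity is
\begin{equation}\label{en0}
\frac{d}{dt}\int\big(\rho|u|^2+\vr^2+|E|^2\big)dx+2\ep\int\big(|\na u|^2+d^2\big)dx=0.
\end{equation}

\subsection{Energy estimates}

\begin{lem}\label{energy}
Let $c_0$ be small, and suppose that the bound in \textup{(H1)} holds on $[t_1,t_2]$. Then for $3\le s\le N$ and $t\in[t_1,t_2]$,
\begin{equation}\label{tame}
\|U(t)\|_{H^s}\les\|U(t_1)\|_{H^s}\exp\Big(C_s\int_{t_1}^t\mathcal K\Big),\qquad\mathcal K=\|\na u\|_\infty+\|\vr\|_{W^{1,\infty}}.
\end{equation}
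For $3\le s\le s_0$,
\begin{equation}\label{crude}
\sup_{[t_1,t_2]}\|U\|_{H^s}^2+\int_{t_1}^{t_2}\|(\na u,\vr)\|_{H^s}^2\,dt\les\ep^{-C}\|U(t_1)\|_{H^s}^2.
\end{equation}
Finally,
\begin{equation}\label{diss}
\ep\int_{t_1}^{t_2}\big(\|\na u\|_2^2+\|\vr\|_{H^1}^2\big)dt\les\ep+\|U(t_1)\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal E=\sum_{1\le|\alpha|\le s}\int\rho|\p^\alpha u|^2+|\p^\alpha\vr|^2+|\p^\alpha E|^2$. We claim that
\begin{equation}\label{Es}
\frac{d\mathcal E}{dt}+\ep\|\na^2u\|_{H^{s-1}}^2\le C_s\mathcal K\big(\|\na u\|_{H^{s-1}}^2+\|\vr\|_{H^s}^2\big),
\end{equation}
with a suitable equivalent norm on the left. The transport and pressure terms are handled by the usual commutator estimates. The electric terms leave $\int\p^\alpha E\cdot[\p^\alpha,\rho]u$. Its only part without a derivative on $u$ is $\int(u\cdot\p^\alpha E)\div\p^\alpha E$, which is $O(\mathcal K\|\p^\alpha E\|_2^2)$ because $E$ is a gradient. In the viscous term we integrate one derivative by parts, and use
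\[
\|[\p^{\alpha'},\rho^{-1}]\cL u\|_2\les\mathcal K\|(\na u,\na\vr)\|_{H^{s-1}},\qquad|\alpha'|\le s-1.
\]
This proves \eqref{Es}, and \eqref{tame} follows with \eqref{en0}.

Next, $\mathcal C=\sum_{|\alpha|\le s-1}\int\p^\alpha u\cdot\na\p^\alpha\vr$ satisfies, for $c_0$ small,
\[
\frac{d\mathcal C}{dt}+\frac12\|\vr\|_{H^s}^2\le C_s\big(\|\na u\|_{H^{s-1}}^2+\ep^2\|\na^2u\|_{H^{s-1}}^2\big).
\]
We add a small multiple of this inequality and $\ep^{-C}$ times \eqref{en0} to \eqref{Es}. The density terms are absorbed if $c_0$ is small, and $\|\na u\|_{H^{s-1}}$ is absorbed by interpolation. This gives \eqref{crude}.

For \eqref{diss} we keep only $\alpha=0$ in $\mathcal C$. The viscous contribution is then
\[
\ep\int\cL u\cdot\na\si=-2\ep\int\na D\si\cdot\na\si=-\ep\frac d{dt}\|\na\si\|_2^2+O(\ep c_0\|\na\si\|_2^2).
\]
Hence $\int\|\vr\|_{H^1}^2dt\les1+\int\|\na u\|_2^2dt$, and we conclude by \eqref{en0}.
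\end{proof}

We shall also use the relative energy. Suppose that two flows satisfy the continuity and Poisson equations, with $Du+\na\rho-E=f$ for the first one and the same equation with force $\bar f$ for the second. Then $\mathcal H=\frac12\int\rho|u'|^2+|\vr'|^2+|E'|^2$ satisfies
\begin{equation}\label{rel}
\frac{d\mathcal H}{dt}=-\int\Big(\rho u'\otimes u'-E'\otimes E'+\frac{|\vr'|^2+|E'|^2}2I\Big):\na\bar u+\int\rho(f-\bar f)\cdot u'.
\end{equation}

\subsection{The irrotational flow}

\begin{lem}\label{back}
The solution of Theorem \ref{sun} satisfies
\begin{gather}
\|\bar u\|_2\les\vartheta,\qquad\|\bar u\|_4\les\langle t\rangle^{-1/2},\qquad\|\bar u\|_\infty\les\langle t\rangle^{-2/3},\label{b1}\\
\|1_{|\na|\le\mu}\bar U(t)\|_2\les(\mu+\ep)\log(2+t),\qquad0<\mu\le1,\label{b2}\\
\ep\int_0^{2\ep^{-5/4}}\|\na^\perp\bar\rho^{-1}\cdot\na\bar d\|_1\,dt\les\ep^{1/4}.\label{b3}
\end{gather}
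\end{lem}

\begin{proof}
For any vector field $w$,
\[
\int\bar\rho\,\cL w\cdot w\le-\tfrac14\|\na w\|_2^2+C\|\na\bar\rho\|_\infty^2\|w\|_2^2.
\]
So the energy of $\bar U$ stays bounded. The fields $\p_t\bar u$, $\bar E$ and $\bar\vr\bar u$ are $O(\langle t\rangle^{-1/2})$ in $L^4$. Integrating $\p_t\bar E=-\bar u-\cP^\perp(\bar\vr\bar u)$ over $[t,t+1]$ gives the same bound for $\bar u$. The $L^\infty$ bound follows by interpolation with $\|\na\bar u\|_\infty$.

The flow $\bar U$ satisfies \eqref{cons} with the viscous term $\ep\bar\rho\cL\bar u=\ep\cL\bar m+O_{L^2}(\ep/\langle t\rangle)$. Moreover $\|\bar{\mathbb T}\|_2\les\langle t\rangle^{-1}$. The linear part of \eqref{cons} does not increase the $L^2$ norm of $(\bar m,\bar\vr,\bar E)$ at any frequency. Since the data are in $L^1$, we get \eqref{b2}.

Let $\Gamma=x^\perp\cdot\na$. We apply \eqref{rel} to $\bar U$ and to its rotation by an angle $h$, divide by $h^2$ and let $h\to0$. This yields
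\[
\|\Gamma\bar\vr(t)\|_2^2+\ep\int_0^t\|\Gamma\bar d\|_2^2\les\langle t\rangle^{C\vartheta}.
\]
We use the pointwise decay for $|x|\le\langle t\rangle^{1/2}$, and the identity $\na^\perp f\cdot\na g=(\p_rf\,\Gamma g-\Gamma f\,\p_rg)/|x|$ elsewhere. The integrand in \eqref{b3} is thus bounded by $\langle t\rangle^{-1}+\langle t\rangle^{-1/2}\|(\Gamma\bar\vr,\Gamma\bar d)\|_2$. The Cauchy-Schwarz inequality gives \eqref{b3}.
\end{proof}

\subsection{Filters along trajectories}

For $s$ in a fixed bounded interval, let $\Phi(s;t,x)$ be the position at time $t+s$ of the particle which is at $x$ at time $t$. We set
\[
\tilde f(s)=\Theta_sf=f(t+s,\Phi),\qquad F=\na\Phi,\qquad J=\det F.
\]
Here $\na$ acts on $x$. With $\rho=\rho(t,x)$, we have
\begin{equation}\label{lag}
\p_s\Phi=\tilde u,\quad\widetilde{Df}=\p_s\tilde f,\quad\widetilde{\na f}=F^{-T}\na\tilde f,\quad J\tilde\rho=\rho,\quad J\,\widetilde{\div Y}=\div(JF^{-1}\tilde Y).
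\end{equation}
Under (H1), $\Theta_s$ is bounded on all the spaces $L^p_tL^q_x$.

A \emph{filter} is an operator $K=\int k(s)\Theta_s\,ds$ with $k$ compactly supported. It is a convolution along each trajectory, with symbol $\int k(s)e^{i\tau s}ds$. It commutes with $D$, whose symbol is $i\tau$. Moreover $\widetilde{Kf}=K\tilde f$, where on the right $K$ acts on $s$ and therefore commutes with $\na$.

We realize a smooth symbol varying on a scale at least $\La^{1/3}$ by cutting off its kernel smoothly to $|s|\le1$. This changes the symbol by $O(\ep^A\langle\tau\rangle^{-A})$ for every $A$. Statements about supports of symbols and about spectra are understood up to such errors. We let $S_\lambda$ be the filter with an even symbol $\psi(\tau/\lambda)$, equal to $1$ for $|\tau|\le\lambda$ and to $0$ for $|\tau|\ge2\lambda$, normalized so that $S_\lambda1=1$. Then $D^{-1}(1-S_\lambda)$ is also a filter.

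We call $g(s)$ \emph{$\lambda$-slow} if $\p_s^kg$ is bounded by $\lambda^k\ep^{-C}$ for every $k$. The output of $S_\lambda$ is $\lambda$-slow, and so is a smooth function of bounded $\lambda$-slow quantities. Multiplying by a cut-off in $s$ and taking the Fourier transform, we get for each fixed $a>0$:
\begin{itemize}
\item[(F)] up to negligible errors, a $\lambda$-slow function has its spectrum in $|\tau|\le\La^a\lambda$, and multiplication by it moves spectra by at most $\La^a\lambda$.
\end{itemize}

From here to the end of Section 8, we consider a global solution as in Theorem \ref{apriori}. We write $f=O(\ep^a)$ if this bound holds in $L^2_{t,x}\cap L^\infty_tL^2_x\cap L^\infty_{t,x}$, uniformly in $s$. Only a bounded number of filters is ever composed, so such bounds hold for $t$ larger than a fixed constant.

By \eqref{crude} and the equations, $\si$, $\na u$, $\theta$, $F-I$ and their derivatives of order at most $1100$ are $O(\ep^{-C})$. We call these the \emph{crude bounds}. They pass to $K\si$, $\na Ku$ and $K\theta$ when $k$ has $L^1$ norm $\prec1$. For any such function $f$, interpolation between $L^2_{t,x}$ and $H^{1000}_{t,x}$ gives
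\begin{equation}\label{interp}
\|f\|\les\ep^a\quad\Longrightarrow\quad\p^\alpha f,\ \p^\alpha\tilde f=O(\ep^{0.99a-C}),\qquad|\alpha|\le5.
\end{equation}
The nonlinear terms will be functions of
\[
Z=\big(F-I,\ \na\tilde u,\ \tilde\theta,\ \ep^{1/2}\na\tilde\theta,\ \tilde\si,\ \p_s\tilde\si,\ \p_s^2\tilde\si,\ \na\tilde\si,\ \na\p_s\tilde\si\big).
\]

\begin{lem}\label{sharp}
The functions $(1-S_\La)(\na\tilde u,\tilde\si)$ and their derivatives of order at most $5$ are $O(\ep^{0.98M})$. For $\lambda\ge\La^{9/8}$, we have $(1-S_\lambda)Z=O(\ep^{0.95M})$.
\end{lem}

\begin{proof}
The first claim is (H2) together with \eqref{interp}. For $\lambda\ge\La^{1.01}$, it gives the same bound for $(1-S_\lambda)F=D^{-1}(1-S_\lambda)\na\tilde u$. Now $\tilde\theta$ is a smooth function of $(\tilde\si,F,\na\tilde u)$, so it is $\La^{1.01}$-slow up to $O(\ep^{0.98M})$. We conclude by (F) and \eqref{interp}.
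\end{proof}

\section{Estimates in the initial layer}

\begin{lem}\label{early}
We have $\|U'(t)\|_2\les\ep^{\beta/2}$ for $t\le\ep^{-2}$. For $t\le2T_0$,
\[
\|U\|_{H^N}\les T_0^{1/2},\qquad\|U'\|_{H^1\cap W^{1,\infty}}\les\delta.
\]
If $\lambda\ge\La^{1/3}$, then $(1-S_\lambda)(\si,u,\theta)$ and its derivatives of order at most $5$ are negligible for $1\le t\le2T_0-1$.
\end{lem}

\begin{proof}
In \eqref{rel} we have $\rho(f-\bar f)=\ep\cL u'-\ep\vr\cL\bar u$. Therefore
\[
\frac{d\mathcal H}{dt}\le\frac{C\vartheta}{1+t}\mathcal H+\frac{C\ep}{1+t}\mathcal H^{1/2}.
\]
Since $\mathcal H(0)\les\ep^{2\beta}$, the first claim follows for $\vartheta\ll\beta$.

As long as $\|U\|_{H^4}\le T_0$, interpolation gives $\|U'\|_{H^1\cap W^{1,\infty}}\les(\ep^{\beta/2}T_0)^{1/2}=\ep^{\beta/5}$. Hence $\int_0^t\mathcal K\les\vartheta\log T_0+1$ for $t\le2T_0$. By \eqref{tame}, $\|U\|_{H^N}\les T_0^{C_N\vartheta}$. This closes the bootstrap when $\vartheta$ is small.

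Let $k=\lceil20M/\eta\rceil$ and $N=2k+s_0$. Each material derivative costs at most two space derivatives. For $\vartheta$ small in terms of $N$, the derivatives of order at most $5$ of $D^k(\si,u,\theta)$ are therefore bounded by $\ep^{-1}$. The moments of positive order of the kernel of $S_\lambda$ are negligible, so Taylor's formula in $s$ gains the factor $\lambda^{-k}\le\ep^{6M}$.
\end{proof}

\section{Estimate of the vorticity and of the Lipschitz norm}

\begin{lem}\label{Lbounds}
For $t\ge T_0/4$ and $k\le2$, the functions
\[
D^k\na u,\quad D^k\si,\quad D^k\na\si,\quad\na d,\quad\ep^{1/2}\na\omega,\quad\ep\Delta\omega,\quad Du
\]
are $\prec1$ in $L^2\cap L^\infty$. Moreover, for $t_1\ge T_0/4$,
\begin{equation}\label{dd}
\ep\int_{t_1+1}^\infty\|\na d\|_2^2\,dt\prec\ep+\|U(t_1)\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{sharp},
\[
\p_s^k(\na\tilde u,\tilde\si,\na\tilde\si)=\p_s^kS_\La(\na\tilde u,\tilde\si,\na\tilde\si)+O(\ep).
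\]
With (H1) and \eqref{lag}, this bounds the first three quantities and $\na d=-\na\p_s\tilde\si|_{s=0}$. With \eqref{diss}, it gives \eqref{dd}. By \eqref{vort},
\[
\ep\Delta\omega=\rho\big(D\omega+\omega d-2\ep\na^\perp\rho^{-1}\cdot\na d\big)+\ep\na\si\cdot\na\omega.
\]
The bounds on $\omega$ follow from
\begin{equation}\label{landau}
\|\na\omega\|_p^2\les\|\omega\|_p\|\Delta\omega\|_p,\qquad p=2,\infty.
\end{equation}
The bound on $Du$ then follows from \eqref{eqs}.
\end{proof}

The Gagliardo-Nirenberg inequality $\|f\|_\infty\les\|f\|_{1/\eta}^{1-a}\|\na f\|_\infty^a$ holds with $a\le2\eta$. Consequently,
\begin{equation}\label{GN}
\|f\|_{1/\eta}\les\delta,\quad\|\na f\|_\infty\les\ep^{-C}\qquad\Longrightarrow\qquad\|f\|_\infty\prec\delta^{1/2}.
\end{equation}

\begin{lem}\label{compare}
Let $\bar U$ be either the flow of Theorem \ref{sun} or zero. Suppose that $\|U'\|_2\les\delta$ on an interval $I\subset[T_0/4,\infty)$. Then, at distance at least one from the ends of $I$ and with a smaller $c$,
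\[
\|(u',E',d',\si',\na\si')\|_{L^2\cap L^\infty}+\|\na d'\|_2\les\delta.
\]
\end{lem}

\begin{proof}
For $u',E',d',\si'$ we interpolate with (H1) and with the bound on $\na d$. By \eqref{wave} and Lemma \ref{Lbounds},
\[
\Delta\vr=g+2\ep\div(\rho^{-1}\na d),\qquad\|g\|_{L^2\cap L^\infty}\prec1.
\]
Splitting at the space frequency $\nu\ge1$, we get $\|\na\vr'\|_p\prec\nu^2\delta+\nu^{-1}+\ep$ for $p=2$ and $p=1/\eta$. We take $\nu=\delta^{-1/3}$ and use \eqref{GN}. This bounds $\na\si'$.

Finally $\na d=-D\na\si-(\na u)^T\na\si$, and likewise for $\bar d$. The quadratic terms are $\les\delta$ in $L^2$, because $\|\na\bar\si\|_\infty\les1/T_0$. The remaining difference is $D\na\si'+u'\cdot\na\na\bar\si$. By Taylor's formula along trajectories, for $0<h\le1$,
\[
\|D\na\si'\|_2\les h^{-1}\sup\|\na\si'\|_2+h\sup\|D^2\na\si'\|_2\prec h^{-1}\delta+h.
\]
We take $h=\delta^{1/2}$.
\end{proof}

By Lemma \ref{early}, Lemma \ref{compare} applies to the irrotational flow up to the time $\ep^{-2}$. Fix $\kappa=c_1\beta\le1/4$, with $c_1$ absolute, so that its conclusion holds there with the bound $\ep^{2\kappa}$. Set $T_1=\ep^{-1-\kappa}$.

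By \eqref{diss}, there is $t_1\in[T_1/2,T_1]$ with $\|\na U(t_1)\|_2^2\les\ep^\kappa$. We split at the frequency $\mu=\ep^{\kappa/4}$ and use \eqref{b2} and Lemma \ref{early}:
\[
\|U(t_1)\|_2\les\mu^{-1}\ep^{\kappa/2}+\ep^{\beta/2}+\mu\log T_1\les\delta.
\]
The energy decreases, so that
\begin{equation}\label{late}
\|U(t)\|_2\les\delta\qquad\text{for }t\ge T_1.
\end{equation}
Thus Lemma \ref{compare} applies with $\bar U=0$ after $T_1$.

\begin{lem}\label{vorticity}
Let $\mathfrak s=2\ep|\na^\perp\rho^{-1}\cdot\na d|$. Then
\[
\int_0^\infty\|\mathfrak s\|_1dt+\sup_{t\ge0}\|\omega\|_{L^1\cap L^\infty}\les\delta.
\]
\end{lem}

\begin{proof}
The interval $[0,T_0]$ contributes at most $\ep T_0^2$ to the integral. On $[T_0,T_1+1]$ we compare with the irrotational flow. By \eqref{b3}, the contribution is $\prec\ep^{1/4}+\ep T_1\ep^{2\kappa}$. After $T_1+1$ we use \eqref{diss}, \eqref{dd} and \eqref{late}. This proves the first bound. The $L^1$ bound on $\omega$ follows from Kato's inequality for \eqref{vort},
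\begin{equation}\label{kato}
\p_t|\omega|+\div(u|\omega|)\le\ep\div(\rho^{-1}\na|\omega|)+\mathfrak s.
\end{equation}

Let $p=1/\eta$ and $f=|\theta|^{p/2}$. We multiply the last form of \eqref{vort} by $|\theta|^{p-2}\theta$, and use $\|f\|_4^2\les\|f\|_2\|\na f\|_2$. After absorbing the gradient terms, we find
\[
\frac d{dt}\int\rho|\theta|^p\les\ep\|\na\si\|_4^4\|\theta\|_p^p+\ep\|d\,\na\si\|_p^2\|\theta\|_p^{p-2}.
\]
By (H1) and \eqref{diss}, $\ep\int\|\na\si\|_4^4dt\les1$. For $t\ge T_0$ we have $\|d\,\na\si\|_p\les\delta\|d\|_{H^1}$. Hence $\ep\int_0^\infty\|d\,\na\si\|_p^2dt\les\delta$, by \eqref{diss}, \eqref{dd} and Lemma \ref{early}. Interpolation in \eqref{data} gives $\|\theta(0)\|_p\les\delta$. Therefore $\|\theta\|_p\les\delta$ for all time, and we conclude by \eqref{GN}.
\end{proof}

We define $\cS=L^\infty_t(L^2_x\cap L^\infty_x)+(L^4_{t,x}\cap L^\infty_{t,x})$.

\begin{prop}\label{small}
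The bound \textup{(H1)} holds with $c_0/2$, and \eqref{concl} holds. On $t\ge T_0/2$,
\[
\|(u,E,\si,\na u,\na\si,\ep^{1/2}\na\theta)\|_{\cS}+\sup_t\|(u,E)\|_4\les\delta.
\]
\end{prop}

\begin{proof}
We use the irrotational flow as $\bar U$ until $T_1+1$, and $\bar U=0$ afterwards. The divergence and the curl of $u'$ are $\les\delta$ in $L^2\cap L^\infty$. So is $\na u'$, by the Calder\'on-Zygmund estimate and \eqref{GN}. So is $\ep^{1/2}\na\theta$, by \eqref{landau} and Lemmas \ref{Lbounds} and \ref{vorticity}. The other differences are given by Lemma \ref{compare}. By Theorem \ref{sun} and \eqref{b1}, the irrotational part is $\les T_0^{-1/4}$ in $L^4_{t,x}\cap L^\infty_{t,x}$. Together with Lemma \ref{early}, this proves all the claims for $\vartheta$ and $\ep$ small.
\end{proof}

\section{Bilinear estimates}

Let
\[
\Omega=\big\{(\tau,\xi):\ \La^{1/3}\le|\xi|\le\La^2,\ \big||\tau|-\lxr\big|\le\La^{-3}\big\}.
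\]
Set $w=\ep+||\tau|-\lxr|$ on $\Omega$, and $w=1$ elsewhere. For functions on $\mathbb R\times\mathbb R^2$ we define
\[
\|G\|_X=\|w^{1/2}\hat G\|,\qquad\|G\|_{X^*}=\|w^{-1/2}\hat G\|.
\]
Then $\|G\|_X\le\|G\|\le\ep^{-1/2}\|G\|_X$, and dually for $X^*$. We write $G=G_1+G_2$, where $\hat G_1=1_\Omega\hat G$. Thus $\|G_2\|\le\|G\|_X$.

To work on the whole time axis, we multiply the fields by a cut-off $\chi_0(t)$, equal to $0$ for $t\le T_0/2$ and to $1$ for $t\ge T_0/2+1$. We define $\Theta_s$ by the flow of $\chi_0u$. This changes nothing for $t\ge3T_0/4$, which is where the results will be used.

\subsection{Linear estimates}

\begin{lem}\label{strich}
We have $\|G_1\|_{L^p_tL^q_x}\prec\|G\|_X$ if $1/p+1/q=1/2$, and also for $(p,q)=(2,1/\eta)$. Moreover,
\begin{gather}
\|aG\|\prec\|a\|_{\cS}\|G\|_X,\label{aG}\\
\|\Theta_sG-G(\cdot+s,\cdot)\|\prec\delta\|\na G\|_X,\label{shift}
\end{gather}
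and $\Theta_s$ has norm $\prec1$ on $X$ and on $X^*$.
\end{lem}

\begin{proof}
Slicing $\Omega$ by translates of the hyperboloid, we write
\begin{equation}\label{slice}
G_1=\sum_\pm\int e^{iht}e^{\pm it\langle\na\rangle}f_{h,\pm}\,dh,\qquad\int\|f_{h,\pm}\|_2\,dh\prec\|G\|_X.
\end{equation}
This gives the $L^\infty_tL^2_x$ bound.

For $L^2_tL^\infty_x$ we use the $TT^*$ argument. The function $1_\Omega/w$ is dominated by
\[
\sum_\pm\psi(|\xi|/\La^2)^2\big(\ep^2+(\tau\mp\lxr)^2\big)^{-1/2}.
\]
The Klein-Gordon dispersive estimate shows that the kernel of this symbol is $\prec K_0(\ep|t|)\langle t\rangle^{-1}$, where $K_0$ is the modified Bessel function. Its time integral is $\les\log^2(1/\ep)$, and Young's inequality applies. The other exponents follow by interpolation. For $(2,1/\eta)$ we interpolate with $L^2_{t,x}$ and lose $\ep^{-\eta}=\La$.

H\"older's inequality now gives \eqref{aG}. The difference in \eqref{shift} equals
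\[
\int_0^s(\chi_0u)(t+s',\Phi(s'))\cdot\na G(t+s,\Phi(s'))\,ds',
\]
so \eqref{shift} follows from \eqref{aG} and Proposition \ref{small}. Applying it to $G_1$, and using the $L^2$ bound for $G_2$, we see that $\Theta_s$ is bounded on $X$. Its adjoint is $J(-s)\Theta_{-s}$. Since $J-1$ is small in $\cS$, this is bounded on $X$ by \eqref{aG}.
\end{proof}

\subsection{The solution as a potential}

We measure a potential $a$ by
\[
\|a\|_{\cM}=\|a\|_{L^\infty_{t,x}}+\|a\|_{X\to L^2}+\|a\|_{X\to X^*},
\]
where the last two norms are those of multiplication by $a$. The following properties are immediate:
\begin{equation}\label{alg}
\begin{gathered}
\|a\|_{\cM}\les\ep^{-1}\|a\|_{L^\infty_{t,x}},\qquad\|\Theta_sa\|_{\cM}\prec\|a\|_{\cM},\\
|a|\les|b||b'|\quad\Longrightarrow\quad\|a\|_{\cM}\les\|b\|_{\cM}\|b'\|_{\cM}.
\end{gathered}
\end{equation}
Also, multiplication by $1+a$ has norm at most $1+\|a\|_{\cM}$ on $X$.

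\begin{prop}\label{mult}
The velocity $u$ and the components of $Z(s)$ agree, for $t\ge3T_0/4$, with functions whose norm in $\cM$ is $\prec\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: quadratic potentials.} Let $p=1/(1-2\eta)$ and
\[
\mathcal Q=L^\infty_tL^p_x+L^4_tL^{4/3}_x+L^2_{t,x}+L^{4/3}_tL^4_x.
\]
A product of two elements of $\cS$ lies in $\mathcal Q$, and $\cP^\perp$ is bounded on $\mathcal Q$. By Lemma \ref{strich},
\begin{equation}\label{Q}
\Big|\iint q\,G_1H_1\Big|\prec\|q\|_{\mathcal Q}\|G\|_X\|H\|_X.
\end{equation}

\emph{Step 2: the oscillating part.} We recall the elementary bound
\[
|\langle\xi+\xi'\rangle\pm\lxr\pm\langle\xi'\rangle|\gtrsim(\lxr+\langle\xi'\rangle)^{-1}.
\]
It shows that $||\tau|-\lxr|\gtrsim\La^{-2}$ on $\Omega+\Omega$, which contains the spectrum of $G_1H_1$. Let $\mathfrak m$ be a smooth symbol equal to one on $\Omega+\Omega$, supported where $|\tau|+|\xi|\les\La^2$ and $||\tau|-\lxr|\ge\La^{-3}$. We can choose it so that $\mathfrak m/(\lxr^2-\tau^2)$, multiplied by any fixed polynomial, has a kernel of $L^1$ norm $\prec1$. With $\mathbb S=\na u+dI$, we have
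\begin{align*}
\p_tE+\cP^\perp u&=-\cP^\perp(\vr u),\\
\p_t\cP^\perp u-(1-\Delta)E&=\cP^\perp\big(-u\cdot\na u+\ep\rho^{-1}\mathbb S\na\si+\ep\div(\rho^{-1}\mathbb S)\big).
\end{align*}
We multiply by $\chi_0$. By Proposition \ref{small} and \eqref{en0}, the sources are then of size $\delta$ in $\mathcal Q$, or divergences of such terms. This includes the commutator terms $\chi_0'(E,\cP^\perp u)$, which lie in $L^{4/3}_tL^4_x$. Dividing by $\lxr^2-\tau^2$, we find that $\mathfrak m\,\chi_0(E,\cP^\perp u)$ is $\prec\delta$ in $\mathcal Q$. By \eqref{Q},
\begin{equation}\label{tri}
\Big|\iint\chi_0a\,G_1H_1\Big|\prec\delta\|G\|_X\|H\|_X
\end{equation}
for $a=E$ and $a=\cP^\perp u$.

\emph{Step 3: the rotational part.} We prove \eqref{tri} for $a=\cP u$. Only space frequencies $\les\La^2$ of $a$ contribute. Those below $\ep^2$ are $\les\ep^2$ in $L^\infty$, and are handled by \eqref{alg}. By the Biot-Savart law, the rest is pointwise bounded by a multiple of
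\[
W(t,x_1)=\int k(x_1-y_1)|\omega(t,y)|\,dy,\qquad k(x_1)=\sum_{\substack{\ep^2\le\mu\les\La^2\\\mu\text{ dyadic}}}\mu\langle\mu x_1\rangle^{-3},
\]
and also by the analogous function of $x_2$. We use the Cauchy-Schwarz inequality and \eqref{slice}, and split the frequencies into two cones. By symmetry, it suffices to show that
\begin{equation}\label{smooth}
\iint_{t\ge0}W\,|e^{\pm it\langle\na\rangle}f|^2\,dx\,dt\prec\delta\|f\|_2^2
\end{equation}
when $\hat f$ is supported in $\{|\xi_1|\ge|\xi_2|,\ \La^{1/3}\le|\xi|\le\La^2\}$.

We may assume $W>0$. Since $|k'|\les\La^2k$, the inequality \eqref{kato} gives
\[
\p_tW+\p_1(bW)\le\int k(x_1-y_1)\,\mathfrak s(t,y)\,dy,\qquad|b|\le c_0+C\ep\La^2\le\tfrac1{10},
\]
with $b$ Lipschitz in $x_1$. By Duhamel's formula, $W$ is bounded by a superposition of point masses moving on integral curves $x_1=y(t)$ of $b$. Their total mass is
\[
\|k\|_{L^1}\Big(\|\omega(0)\|_1+\int_0^\infty\|\mathfrak s\|_1dt\Big)\prec\delta
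\]
by Lemma \ref{vorticity}. On each such curve,
\[
\iint|e^{\pm it\langle\na\rangle}f|^2(y(t),x_2)\,dx_2\,dt\prec\|f\|_2^2.
\]
Indeed, after Plancherel's theorem in $x_2$, the $TT^*$ kernel is an integral in $\xi_1$ with phase $(y(t)-y(t'))\xi_1\pm(t-t')\lxr$. We can insert a smooth cut-off on whose support $|\xi_1|/\lxr\ge1/3$. The derivative of the phase is then at least $|t-t'|/5$, so the kernel is $\prec\langle t-t'\rangle^{-2}$. This proves \eqref{smooth}.

\emph{Step 4: conclusion.} Space derivatives can be moved onto $G_1H_1$ at a cost $\prec1$. We have $\si=\div E+O(\vr^2)$ and $\theta=\curl u+O(|\vr\omega|)$. So \eqref{tri} holds for
\[
a=u,\ \na u,\ \si,\ \na\si,\ \theta,\ \ep^{1/2}\na\theta.
\]
The terms containing $G_2$ or $H_2$ are bounded by \eqref{aG} and Proposition \ref{small}. All these fields are therefore $\prec\delta$ in $\cM$.

Next, $F-I$ equals $\int_0^s\Theta_{s'}\na u\,ds'$ up to an error bounded by $(\int_0^s|\Theta_{s'}\na u|\,ds')^2$. By \eqref{lag} and \eqref{alg}, the components of $Z$ without $\p_s$ are $\prec\delta$ in $\cM$. By Lemma \ref{sharp}, the other components are filters of those, with kernels of norm $\prec1$, up to $O(\ep^{0.98M})$.
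\end{proof}

\section{Intermediate frequency estimate}

Let $n$ be a large integer, depending on $\beta$ and $M$. For $0\le j\le2n$ we set
\[
a_j=\frac12-\frac j{8n},\qquad B_j=S_{\La^{1+a_j}}-S_{\La^{1-a_j}}.
\]
Let $\chi(t)$ be a cut-off equal to $0$ for $t\le T_0$ and to $1$ for $t\ge T_0+1$. By Lemma \ref{early}, the filtered fields in this section and the next are negligible for $t\le3T_0/2$. We may thus commute $\chi$ with $D$ and with filters. We define
\[
b_j=\|\chi(B_j\si,\na B_j\si,\na B_ju)\|_X+\|\chi(B_j\theta,\ep^{1/2}\na B_j\theta)\|.
\]

\begin{prop}\label{gap}
We have $b_{j+2}\prec\delta b_j+\ep^{1.89M}$. Consequently, for $n$ large enough, $B_{2n}(\na\tilde u,\tilde\si,\tilde\theta)$ and its derivatives of order at most $5$ are $O(\ep^{1.82M})$.
\end{prop}

The second claim follows from the first, from $b_0\les\ep^{-C}$ and from \eqref{interp}. To prove the first, fix $j$. We denote by $e$ any function with
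\[
\|e\|_{X^*}\prec\delta b_j+\ep^{1.89M},
\]
and by $e'$ any function satisfying this bound in $L^2_{t,x}$. Every $e$ is an $e'$.

\subsection{The nonlinear terms}

\begin{lem}\label{para}
Let $\Psi$ be smooth, with $\Psi(0)=0$ and $\Psi'(0)=0$. Let $K=D^kB_{j+2}$ with $-1\le k\le2$. Then $\chi K\Psi(Z)|_{s=0}=e$.
\end{lem}

\begin{proof}
We decompose $Z=Z^\flat+Z^\natural+Z^\sharp$, with $Z^\flat=S_{\La^{1-a_{j+1}}}Z$ and $Z^\natural=B_{j+1}Z$. By Proposition \ref{mult}, each part is $\prec\delta$ in $\cM$. By Lemma \ref{sharp}, $Z^\sharp=O(\ep^{0.95M})$.

Up to negligible errors, $B_{j+1}=B_{j+1}B_j$ and $B_{j+1}F=D^{-1}B_{j+1}B_j\na\tilde u$. So each component of $Z^\natural(s)$ is an integral in $s'$, against a kernel of norm $\prec1$, of one of the functions in $b_j$ shifted by $\Theta_{s'}$ and possibly multiplied by $F(s')$. Lemma \ref{strich} then gives
\begin{equation}\label{Zn}
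\|\chi Z^\natural(s)\|_X\prec b_j+\ep^{2M}.
\end{equation}
By Taylor's formula,
\[
\Psi(Z)=AZ^\natural+\Psi(Z^\flat)+\Psi'(Z^\flat)Z^\sharp+O(\ep^{1.9M}),\qquad A=\int_0^1\Psi'(Z-rZ^\natural)\,dr.
\]
The function $A$ is linear in $(Z,Z^\natural)$ up to a quadratic remainder, so $\|A\|_{\cM}\prec\delta$ by \eqref{alg}. With \eqref{Zn}, the first term is an $e$. By (F), the second term has its spectrum below that of $K$, and the third has its spectrum above it. Their contributions are negligible in $L^2_{t,x}$, by the crude bound on $\|Z\|$.
\end{proof}

We now write \eqref{eqs}, \eqref{vort}, \eqref{wave} and the definition of $\theta$ in the variables $(s,x)$, using \eqref{lag}. With $\Psi$ standing for various functions of $Z$ as in Lemma \ref{para}, we obtain
\begin{gather}
\div\tilde u+\p_s\tilde\si=\Psi,\qquad\curl\tilde u-\tilde\theta=\Psi,\label{L1}\\
\rho\,\p_s\tilde\theta-\ep\Delta\tilde\theta=\ep^{1/2}\div\Psi,\label{L2}\\
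\p_s^2\tilde\si+\tilde\si-\Delta\tilde\si-2\ep\Delta\p_s\tilde\si=\Psi+\div\Psi.\label{L3}
\end{gather}
The coefficient $\rho$ in \eqref{L2} does not depend on $s$. We apply $\chi K$ to these equations and set $s=0$.

\subsection{Estimate of the vorticity}

Let $g=\chi D^{-1}B_{j+2}\theta$. Up to negligible terms, both $g$ and $Dg=\chi B_{j+2}\theta$ solve
\[
\rho Dh-\ep\Delta h=\ep^{1/2}\div e.
\]
Testing each equation with its own unknown shows that $\ep^{1/2}\na g$ and $\ep^{1/2}\na Dg$ are of type $e'$. Testing the equation for $g$ with $Dg$ then shows that $Dg$ is of type $e'$. This bounds the second part of $b_{j+2}$.

\subsection{Estimate of the density}

Let $f_k=\chi D^kB_{j+2}\si$ for $k=0,1,2$. As in \eqref{Zn}, $\|\na f_k\|_X\prec b_j+\ep^{2M}$. Since $u$ is small in $\cM$, we get
\begin{equation}\label{fk}
f_1=\p_tf_0+e,\qquad f_2=\p_tf_1+e,\qquad f_2+f_0-\Delta f_0-2\ep\Delta f_1=e+\div e.
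\end{equation}
We distinguish three regions of the Fourier space.

\emph{The region $\Omega$.} Here \eqref{fk} gives
\[
\big|\big(\lxr^2-\tau^2+2i\ep\tau|\xi|^2\big)\hat f_0\big|\prec|\hat e|.
\]
The symbol on the left has modulus $\gtrsim w$. Hence $w^{1/2}(\lxr|\hat f_0|+|\hat f_1|)\prec w^{-1/2}|\hat e|$.

In the two other regions we treat the viscous term as an error. Indeed, $\ep\|\na f_1\|\le\ep^{1/2}\|\na f_1\|_X$, so $\ep\na f_1$ is of type $e'$.

\emph{The region $\La^{1/2}\le|\tau|\le2\La^{3/2}$, outside $\Omega$.} Here
\[
|\lxr^2-\tau^2|\,|\hat f_0|\les(|\tau|+\lxr)|\hat e'|.
\]
We have $||\tau|-\lxr|\ge\La^{-3}$, and $|\lxr^2-\tau^2|\gtrsim\lxr^2$ if $\lxr\ge2|\tau|$. Thus $\lxr|\hat f_0|+|\hat f_1|\prec|\hat e'|$.

\emph{The remaining values of $\tau$.} Up to negligible errors, $f_k=B_{j+1}f_k$. By \eqref{shift}, we can replace $B_{j+1}$ by the convolution in $t$ with the same kernel, at the price of an $e'$. The symbol of this convolution vanishes in the present region. So $|\hat f_k|\les|\hat e'|$ for $k=0,1,2$, and the last equation in \eqref{fk} gives $\lxr|\hat f_0|\les|\hat e'|$.

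Altogether,
\[
\|(f_0,\na f_0,f_1)\|_X\prec\delta b_j+\ep^{1.89M}.
\]
By \eqref{L1}, the divergence of $\chi B_{j+2}u$ is $-f_1+e$, and its curl is of type $e'$. The Riesz transforms are bounded on $X$, so its gradient obeys the same bound. This ends the proof of Proposition \ref{gap}. \qed

\section{High frequency estimate}

\subsection{The displacement}

Let $\psi_+$ be smooth, equal to $0$ for $\tau\le1$ and to $1$ for $\tau\ge2$. Let
\[
\pi(\tau)=\psi_+(\tau/\La)-\psi_+(\ep^{4M}\tau),
\]
and let $K_*$ be the filter with symbol $\pi(\tau)/(\tau^2(\tau^2-1))$. We define
\[
\Pi=K_*D^2(D^2+1),\qquad\zeta=K_*D(D^2+1)u.
\]
Then $\Pi$ is a filter with symbol $\pi$, whose kernel has $L^1$ norm $\prec1$. Moreover $D\zeta=\Pi u$ and $\tilde\zeta=\Pi\Phi$.

This factorization ensures that $\zeta$ is square integrable in $(t,x)$, although $u$ need not be. Indeed, by \eqref{eqs},
\[
Du=E+R_1,\qquad DE=-\cP^\perp u+R_2,\qquad D\cP^\perp u=E+R_3,
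\]
where every term in the $R_i$ contains $\vr$ or a space derivative of $U$. Hence
\[
D(D^2+1)u=D^2R_1+DR_2-R_3+R_1
\]
satisfies the crude bounds, and so does $\zeta$. By Plancherel's theorem along trajectories, with the invariant measure $\rho\,dx$,
\begin{equation}\label{poinc}
\|\chi\zeta\|\les\La^{-1}\|D(\chi\zeta)\|+\ep^{2M}.
\end{equation}

\subsection{The linearized equation}

Because of the gap, $\Pi$ acts as a derivation. Let $Y=\Phi-x$ and $Z_*=(Y,\p_s\tilde u)$. In this section $r$ denotes any function with $\|r\|\les\ep^{1.7M}$ on $t\ge T_0$.

\begin{lem}\label{deriv}
Let $\Psi(Z,Z_*)$ be smooth, affine in $Z_*$, and zero when $Z=0$. Then at $s=0$,
\[
\Pi\,\Psi(Z,Z_*)=\Psi'(Z,Z_*)\,\Pi(Z,Z_*)+r.
\]
\end{lem}

\begin{proof}
We now take
\[
Z^\flat=S_{\La^{0.8}}Z,\qquad Z^\sharp=(S_{\ep^{-3M}}-S_{\La^{1.2}})Z,\qquad Z^\natural=Z-Z^\flat-Z^\sharp.
\]
Then $Z^\sharp=O(\ep^{0.95M})$ by Lemma \ref{sharp}. Also $Z^\natural=O(\ep^{1.8M})$, by Proposition \ref{gap} and by the crude bound on $\p_sZ$.

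The same decomposition of $Z_*$ satisfies these bounds in $L^\infty_{t,x}$, up to a factor $\prec1$. This follows from the corresponding bounds on its gradient and from
\[
\|f\|_\infty\les\ep^{3M}\|f\|_2+\log(1/\ep)\|\na f\|_{H^1}.
\]
Since $\Psi$ vanishes for $Z=0$, each term in its Taylor expansion contains a part of $Z$, which we estimate in $L^2_{t,x}$. Writing $\mathbf Z=(Z,Z_*)$, we get
\[
\Psi(\mathbf Z)=\Psi(\mathbf Z^\flat)+\Psi'(\mathbf Z^\flat)\mathbf Z^\sharp+O_{L^2_{t,x}}(\ep^{1.79M}).
\]
By (F), $\Pi$ annihilates the first term. The symbol $\pi$ is locally constant on a wide neighbourhood of the spectrum of $\mathbf Z^\sharp$. By (F) again, $\Pi$ commutes with the factor $\Psi'(\mathbf Z^\flat)$ in the second term. Finally, replacing $\mathbf Z^\flat$ and $\Pi\mathbf Z^\sharp$ by $\mathbf Z$ and $\Pi\mathbf Z$ costs an $r$.
\end{proof}

At $s=0$ we have $Y=0$, $F=I$, $\Pi F=\na\zeta$ and $\Pi\na\tilde u=\na D\zeta$. From $\tilde\si=\si-\log J$ we obtain
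\begin{equation}\label{Psig}
\Pi\si=-\div\zeta+r.
\end{equation}

We turn to the electric field. By the momentum equation, $\tilde E-\p_s\tilde u$ is a smooth function of $Z$ which vanishes at zero. Since $J=1+\div(Y+Y_2\na^\perp Y_1)$, the Poisson equation reads
\[
\curl(F^T\tilde E)=0,\qquad\div\big(JF^{-1}\tilde E+Y+Y_2\na^\perp Y_1\big)=\vr(t,x).
\]
We apply Lemma \ref{deriv} to $(F^T-I)\tilde E$, $(JF^{-1}-I)\tilde E$ and $Y_2\na^\perp Y_1$. This gives
\[
\curl\big(\Pi E+(\na\zeta)^TE+r\big)=0,\qquad\div\big(\Pi E+E\div\zeta-E\cdot\na\zeta+\zeta+r\big)=0.
\]
The field $\zeta\cdot\na E-\cP^\perp(\rho\zeta)$ solves the same system with $r=0$. To check this, use the symmetry of $\na E$ and the identity $\div\div(\zeta\otimes E-E\otimes\zeta)=0$. Therefore
\begin{equation}\label{PE}
\Pi E=\zeta\cdot\na E-\cP^\perp(\rho\zeta)+r.
\end{equation}

The momentum equation in the variables $(s,x)$ is
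\[
\rho\,\p_s\tilde u=\rho\tilde E+\div\big((-\tfrac12\tilde\rho^{\,2}I+\ep\tilde{\mathbb S})JF^{-T}\big).
\]
We apply $\Pi$, and use Lemma \ref{deriv}, \eqref{Psig} and \eqref{PE}. We arrive at
\begin{equation}\label{lin}
\begin{aligned}
\rho D^2\zeta={}&\rho\,\zeta\cdot\na E-\rho\cP^\perp(\rho\zeta)+\tfrac12\div\big(\rho^2((\div\zeta)I+(\na\zeta)^T)\big)\\
&+\ep\div\big(\na D\zeta+(\div D\zeta)I+R\big)+r+\div r,
\end{aligned}
\end{equation}
where $|R|\les|\na u||\na\zeta|$. The same equation holds on $\mathbb R\times\mathbb R^2$ for $\chi\zeta$, which we rename $\zeta$.

\subsection{Dissipation of the wave action}

We multiply \eqref{lin} by the complex conjugate $\zeta^*$ and integrate in $(t,x)$. The left side gives $-\iint\rho|D\zeta|^2$. The first line of the right side gives
\[
\iint\rho\,\p_jE_i\,\zeta_j\zeta_i^*-\|\cP^\perp(\rho\zeta)\|^2-\frac12\iint\rho^2\big(|\div\zeta|^2+\p_i\zeta_j\,\p_j\zeta_i^*\big).
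\]
\emph{All these terms are real.} Let $V=\rho^{-1/2}(\na\zeta,\div\zeta)$. The viscous term gives
\[
-\ep\iint\rho\,DV\cdot V^*+O(\ep\|\na\zeta\|^2),
\]
and the integral here is purely imaginary. Write $\|\zeta\|_{(1)}=\|\zeta\|+\|\na\zeta\|$. The imaginary and real parts of the identity yield
\begin{align}
\ep\operatorname{Im}\iint\rho\,DV\cdot V^*&\les\ep\|\na\zeta\|^2+\ep^{1.7M}\|\zeta\|_{(1)},\label{im}\\
\|D\zeta\|^2&\les\|\zeta\|_{(1)}^2+\ep^{3.4M}.\label{re}
\end{align}
By \eqref{poinc} and \eqref{re}, $\|\zeta\|_{(1)}\les\|\na\zeta\|+\ep^{1.7M}$.

It remains to see that $V$ has positive frequencies. Up to negligible errors, $\tilde V=a(Z)\Pi F$ with $a$ smooth. With the decomposition of Lemma \ref{deriv}, $\tilde V=a(Z^\flat)\Pi F^\sharp+r$. By (F), the main term has its spectrum in $\tau\ge\La^{1.1}$. Let $\hat V$ be the Fourier transform of $V$ along trajectories. Then $\|1_{\tau\le\La}\hat V\|\les\ep^{1.7M}$. Interpolating with the crude bounds, we see that the integral of $(\La+|\tau|)|\hat V|^2$ over $\tau\le\La$ is $\les\ep^{3.3M}$. Plancherel's theorem now gives
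\[
\operatorname{Im}\iint\rho\,DV\cdot V^*\ge\La\iint\rho|V|^2-O(\ep^{3.3M}).
\]
Since $\La\to\infty$, the first term on the right of \eqref{im} is absorbed. We conclude that
\[
\|\zeta\|_{(1)}\les\ep^{1.6M}.
\]

\begin{proof}[Proof of Theorem \ref{apriori}]
By Proposition \ref{small}, only (H2) remains to be improved. For $t\le3T_0/2$ this is done by Lemma \ref{early}. For later times, \eqref{interp} and \eqref{Psig} give
\[
\|\na\Pi u\|+\|\Pi\si\|\les\ep^{3M/2}.
\]
The same holds for the complex conjugate filter $\Pi^-$, because $u$ and $\si$ are real. Finally,
\[
1-S_\La=(S_{\La^{1.1}}-S_\La)B_{2n}+(1-S_{\La^{1.1}})(\Pi+\Pi^-)+K_\infty,
\]
where the symbol of $K_\infty$ is supported in $|\tau|\ge\ep^{-4M}$. The first term is estimated by Proposition \ref{gap}, and the last by the crude bounds. The left side of (H2) is therefore $\les\ep^{3M/2}$.
\end{proof}

\section{Conclusion of Theorem \ref{main}}

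Local existence, uniqueness and continuous dependence in $H^s$, $s\ge3$, are classical for fixed $\ep$; see \cite{MN}, the electric field being a lower order term. By \eqref{tame}, a solution continues in $H^N$ as long as the bound in (H1) holds. Moreover, \eqref{crude} shows that a solution which is small enough in $H^{s_0-1}$ at some time, depending on $\ep$, is global and satisfies this bound from then on.

We first show that a global solution satisfying (H1) tends to zero. In \eqref{cons} we write $\ep\cL u=\ep\cL m-\ep\cL(\vr u)$. The source is then $\div\mathbb T_1$, with $\mathbb T_1\in L^2_{t,x}$ by \eqref{crude} and the inequality $\|U\|_4^4\les\|U\|_2^2\|\na U\|_2^2$. The energy estimate at frequencies below $\mu$ gives
\[
\sup_t\|1_{|\na|\le\mu}(m,\vr,E)\|_2^2\les\|1_{|\na|\le\mu}(m,\vr,E)(0)\|_2^2+\ep^{-1}\|1_{|\na|\le\mu}\mathbb T_1\|^2.
\]
The right side tends to zero with $\mu$. On the other hand, $\|\na U\|_2$ tends to zero along a sequence of times, by \eqref{diss}. Since the energy decreases, $\|U(t)\|_2\to0$. By \eqref{crude} and interpolation, $U(t)\to0$ in $H^{s_0-1}$.

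Let $\ep\le\ep_0$. The filters look into the future, so we use continuity with respect to the data rather than to time. For $\gamma\in[0,1]$, let $U_\gamma$ be the solution with data $\gamma U(0)$; these data satisfy \eqref{data}. Let $\mathcal I$ be the set of $\gamma$ for which $U_\gamma$ is global and satisfies (H1) and (H2). It contains $0$. It is closed, by the uniform bound \eqref{crude}, continuous dependence on finite time intervals and Fatou's lemma.

To see that $\mathcal I$ is open, let $\gamma\in\mathcal I$. By Theorem \ref{apriori}, $U_\gamma$ satisfies (H1) and (H2) with half the constants. Choose $t_1$ such that $\|U_\gamma(t_1)\|_{H^{s_0-1}}$ is very small in terms of $\ep$. For $\gamma'$ near $\gamma$, the solution $U_{\gamma'}$ exists and is close to $U_\gamma$ on $[0,t_1+2]$. It is therefore global and satisfies (H1). By \eqref{crude}, the times $t\ge t_1+1$ contribute less than $\ep^M/4$ to (H2). The earlier times contribute less than $3\ep^M/4$, by continuity. Thus $\gamma'\in\mathcal I$.

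Hence $1\in\mathcal I$, and \eqref{concl} follows from Theorem \ref{apriori}. For $\ep\in[\ep_0,1]$, we decrease $\vartheta$ in terms of $\ep_0$. Global existence and \eqref{concl} then follow from \eqref{crude} and \eqref{kato}, after increasing $C_\beta$. This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AM1} D. G. Andrews and M. E. McIntyre. An exact theory of nonlinear waves on a Lagrangian-mean flow. \emph{J. Fluid Mech.} 89 (1978).
\bibitem{AM2} D. G. Andrews and M. E. McIntyre. On wave-action and its relatives. \emph{J. Fluid Mech.} 89 (1978).
\bibitem{Bo} J. Bourgain. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. \emph{Geom. Funct. Anal.} 3 (1993).
\bibitem{Guo} Y. Guo. Smooth irrotational flows in the large to the Euler-Poisson system in $\mathbb R^{3+1}$. \emph{Comm. Math. Phys.} 195 (1998).
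\bibitem{HP} J. Han and Y. Peng. Global strong solutions and large-time behavior for the two-dimensional Navier-Stokes-Poisson system with general bulk viscosity. arXiv:2611.22860.
\bibitem{HL} C. Hao and H.-L. Li. Global existence for compressible Navier-Stokes-Poisson equations in three and higher dimensions. \emph{J. Differential Equations} 246 (2009).
\bibitem{IL} A. D. Ionescu and V. Lie. Long term regularity of the one-fluid Euler-Maxwell system in 3D with vorticity. \emph{Adv. Math.} 325 (2018).
\bibitem{IP} A. D. Ionescu and B. Pausader. The Euler-Poisson system in 2D: global stability of the constant equilibrium solution. \emph{Int. Math. Res. Not.} (2013).
\bibitem{Is} P. Isett. Regularity in time along the coarse scale flow for the incompressible Euler equations. arXiv:1307.0565.
\bibitem{LW} D. Li and Y. Wu. The Cauchy problem for the two dimensional Euler-Poisson system. \emph{J. Eur. Math. Soc.} 16 (2014).
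\bibitem{LMZ} H.-L. Li, A. Matsumura and G. Zhang. Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\mathbb R^3$. \emph{Arch. Ration. Mech. Anal.} 196 (2010).
\bibitem{MN} A. Matsumura and T. Nishida. The initial value problem for the equations of motion of viscous and heat-conductive gases. \emph{J. Math. Kyoto Univ.} 20 (1980).
\bibitem{PV} F. Planchon and L. Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\bibitem{RS} F. Rousset and C. Sun. Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system. \emph{Ann. Inst. H. Poincar\'e C} 38 (2021).
\bibitem{Sh} J. Shatah. Normal forms and quadratic nonlinear Klein-Gordon equations. \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{Sun} C. Sun. Long-term regularity of two dimensional Navier-Stokes-Poisson equations. \emph{SIAM J. Math. Anal.} 53 (2021). Theorem numbers refer to arXiv:2011.07993.
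\end{thebibliography}
\end{document}
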